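\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{condition}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\Xbf}{\mathbf{X}}
\newcommand{\hbf}{\mathbf{h}}
\newcommand{\mbf}{\mathbf{m}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\begin{document}

\title{A short proof of the Burgess bound for character sums evaluated at forms}
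\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Pierce--Xu bound for multiplicative character sums evaluated at an admissible form in $n$ variables. The original proof rests on Xu's stratification theorem, whose exponents come from an iteration between moments and $\ell$-adic strata. We replace the iteration by an elementary recursion for the moments, which needs only the Weil bound in one variable. Deligne's theory then enters in a single general step. We obtain the same exponents with one logarithm fewer, and we correct the statement for certain long, thin boxes, where it fails as originally written.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a non-principal Dirichlet character to a prime modulus $q$. Burgess \cite{Bur57,Bur62} showed that for each integer $r\geq1$,
\[
\sum_{N<x\leq N+H}\chi(x)\ll_r H^{1-1/r}q^{\frac{r+1}{4r^2}}\log q,
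\]
which gives cancellation once $H>q^{1/4+\kappa}$ with $\kappa>0$. For a form $F\in\Z[x_1,\ldots,x_n]$ and tuples $\Nbf,\Hbf\in\R^n$, the corresponding $n$-dimensional sum is
\[
S(F;\Nbf,\Hbf)=\sum_{\substack{\xbf\in\Z^n\\ N_i<x_i\leq N_i+H_i}}\chi(F(\xbf)).
\]
Pierce and Xu \cite{PX20} proved a Burgess bound for this sum under a mild nondegeneracy condition on $F$. For cubes it is nontrivial when the side exceeds $q^{\beta_n+\kappa}$, where $\beta_n=\frac12-\frac1{2(n+1)}$. Our purpose is to give a much simpler proof of their theorem. We use no result from \cite{PX20}, nor from the paper of Xu \cite{Xu20} on which it depends.

\subsection{Statement of the main theorem}
The class of forms is that of \cite{PX20}.

\begin{condition}[$(\Delta,q)$-admissible]\label{cond}
Write the reduction of $F$ modulo $q$ as $g^\Delta h$, where $g,h\in\F_q[x_1,\ldots,x_n]$ and every irreducible factor of $h$ has multiplicity less than $\Delta$. The form $F$ is $(\Delta,q)$-admissible if $h(\xbf A)$ involves $x_1$ for every $A\in\mathrm{GL}_n(\F_q)$.
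\end{condition}

Put $\|\Hbf\|=H_1\cdots H_n$, and let $H_{\min}$ and $H_{\max}$ be the least and greatest of the $H_i$.

\begin{thm}\label{thm_main}
Let $r\geq n\geq2$ be integers, and set
\[
\Theta=\left\lfloor\frac{r-1}{n-1}\right\rfloor.
\]
Let $\chi$ have order $\Delta\geq2$ modulo a prime $q$, and let $F$ be a $(\Delta,q)$-admissible form of degree $D$. Then for all $\Nbf\in\R^n$ and all $\Hbf\in\R_{\geq1}^n$ with $H_{\max}H_{\min}<q^{1+1/(2\Theta)}$,
\begin{equation}\label{main_bound}
|S(F;\Nbf,\Hbf)|\ll_{n,r,D,\Delta}\|\Hbf\|^{1-\frac1{2r}}H_{\min}^{-\frac1{2r}}\,q^{\frac{n\Theta+1}{4r\Theta}}(\log q)^n+\mathcal E.
\end{equation}
Here $\mathcal E=0$ unless all three of the conditions
\begin{equation}\label{thin}
n\geq3,\qquad H_{\min}<q^{1/(2\Theta)},\qquad \|\Hbf\|>q^{n/2}
\end{equation}
hold, in which case $\mathcal E=\|\Hbf\|/H_{\min}$.
\end{thm}

In particular $\mathcal E=0$ for every cube, and for every box whose sides are at most $q^{1/2}$.

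\subsection{The strength of Theorem \ref{thm_main}: comparison with the original}\label{sec_strength}
Theorem 1.1 of \cite{PX20} states (\ref{main_bound}) with $(\log q)^{n+1}$ and without $\mathcal E$. (It also allows $r<n$, but then $\Theta=0$ and there is no assertion.) Thus outside the range (\ref{thin}) we recover that theorem and save a logarithm.

In the range (\ref{thin}) the original statement is false. Take $n\geq3$, $r\geq2n-1$ and $q>3$, let $\chi$ be the Legendre symbol, and let
\[
F=x_2^4+x_1(x_3^3+\cdots+x_n^3).
\]
Modulo $q$ this form is irreducible and has linearly independent partial derivatives, so it is $(2,q)$-admissible. The box $(-1,0]\times(0,q]^{n-1}$ has $H_{\max}H_{\min}=q$, and the sum over it equals $(q-1)q^{n-2}$. This has the order of $\mathcal E$, while the first term of (\ref{main_bound}) is at most $q^{n-1-1/(8r)}(\log q)^n$. The discrepancy arises because the choice of the integer $P$ in \cite[\S7]{PX20} presupposes that $H_{\min}\geq q^{1/(2\Theta)}$. It does not affect the short sums with which that paper is concerned.

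\subsection{Overview of earlier work}\label{sec_lit}
The threshold $\beta_n$ goes back to Davenport and Lewis \cite{DL63}. For special forms that split into linear factors one can reach the exponent $1/4$; see Bourgain and Chang \cite{BC10} and Chu \cite{Chu25}. Chu \cite{Chu26} treats still shorter boxes when $n$ is large in terms of $D$ and the singular locus is small. For general admissible forms, both \cite{PX20} and its sequel \cite{Pie21} quote Xu's stratification theorem, as does the recent work of Fouvry, Shparlinski and Xi \cite{FSX26} on discriminants.

Our argument is closest to \cite{Xu20}, and we retain two of its ideas. The first is to combine the Weil bound with the symmetry (\ref{symmetry}) between two moments, an insight that Xu credits to Larsen. The second is that moments over all extensions of $\F_q$ control the dimensions of exceptional strata \cite[Prop.~1.5]{Xu20}. Fouvry, Kowalski, Michel and Sawin \cite[\S2]{FKMS25} have extended this principle to general trace functions; we prove the case we need in \S\ref{sec_transfer}, along Xu's lines. The new step is the proof of Proposition \ref{prop_moment}, which obtains the moment bound at full strength before any strata are introduced.

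The amplification uses standard tools. The shift by a product is due to Vinogradov and Karatsuba, and we follow Friedlander and Iwaniec \cite{FI93}; see also \cite[\S12.4]{IK04}. The count by greatest common divisors in Lemma \ref{lemma_A} is familiar in dimension one (see for example \cite{BMT19}). Fourier inversion was already used to remove a maximum over sub-boxes in \cite{Pie21}.

\subsection{Outline of the paper}
We describe the method in \S\ref{sec_method} and prove three algebraic lemmas in \S\ref{sec_prelim}. In \S\ref{sec_moment} we bound the complete moments, and in \S\ref{sec_transfer} we pass to a small cube. The Burgess argument occupies \S\ref{sec_start} and \S\ref{sec_end}, and proves the theorem when $H_{\min}\geq q^{1/(2\Theta)}$. The appendix treats thinner boxes.

\subsection{Notation}
We write $\E$ for the average over a finite set, and $e(t)=e^{2\pi it}$. The letter $k$ denotes a finite extension of $\F_q$, and $\chi_k=\chi\circ \mathrm{N}_{k/\F_q}$; this character has order $\Delta$, and $\chi_k(0)=0$. A polynomial is called a $\Delta$-th power if it is one over $\Fbar$. The degree of a variety is the sum of the degrees of its geometric irreducible components.

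Implied constants may depend on $n,D,\Delta$ and the integer parameters $r,s$. We assume that $q$ is large in terms of these, since for bounded $q$ the $H_i$ are bounded and the theorem is trivial. We also assume $F\not\equiv0\pmod q$, since otherwise the sum vanishes.

\section{Method of proof: an overview}\label{sec_method}

For a collection $\{\xbf\}=(\xbf^{(1)},\ldots,\xbf^{(2r)})$ of points of $k^n$, define
\[
F_{\{\xbf\}}(\Xbf)=\prod_{i=1}^rF(\Xbf+\xbf^{(i)})\,F(\Xbf+\xbf^{(r+i)})^{\Delta-1},
\qquad
T_r(\{\xbf\};k)=\E_{\mbf\in k^n}\chi_k(F_{\{\xbf\}}(\mbf)).
\]
The Burgess method requires $|T_r(\{\xbf\};\F_q)|$ to be $O(q^{-n/2})$ on average as $\{\xbf\}$ runs over a cube of side $q^{1/(2\Theta)}$. This will follow from the bound $M_k(r,\Theta)\ll|k|^{-n\Theta}$ for the complete moments
\[
M_k(r,s)=\E_{\{\xbf\}\in k^{2nr}}|T_r(\{\xbf\};k)|^{2s}.
\]

These moments are symmetric in $r$ and $s$. Moreover, the Weil bound gives $|T_r|^2\ll|k|^{-1}$ outside a set of density $O(|k|^{-nr})$. If one applies it to all $s$ factors $|T_r|^2$ and then uses the symmetry, one obtains only $\lfloor r/n\rfloor$ in place of $\Theta$. Xu improves on this by converting moment bounds into codimension bounds for strata, converting these back into better moment bounds by means of the integrality of weights, and finding the limit of the process \cite[\S\S2.2--2.3]{Xu20}.

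We instead apply the Weil bound to just \emph{one} factor $|T_r|^2$. What remains is again a moment, so the symmetry is still available. Hence raising either $r$ or $s$ by one gains a factor $|k|^{-1}$, until the exceptional set dominates. We climb from $(1,1)$ to $(\Theta,\Theta)$ by alternating steps, and then continue to $(r,\Theta)$. The total gain is $|k|^{-(r+\Theta-1)}$, and $\Theta$ is precisely the largest integer for which $r+\Theta-1\geq n\Theta$.

In the amplification we take the shifts from one fixed cube, whatever the shape of the original box. As a result we need no moment bounds for boxes with unequal sides, and none of the Menchov--Rademacher, permutation and rearrangement arguments of \cite[\S6]{PX20}.

\section{Preliminaries}\label{sec_prelim}

In this section and the next, $r$ is an arbitrary positive integer.

\subsection{Points in a cube}
We begin with a standard bound of Schwartz--Zippel type.

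\begin{lemma}\label{lemma_points}
Let $V\subset\Abb^R$ be a closed subvariety over $\Fbar$ of dimension at most $\delta$, and let $I\subset\Fbar$ be finite and nonempty. Then $|V\cap I^R|\leq(\deg V)|I|^\delta$.
\end{lemma}

\begin{proof}
We induct on $\delta$, and may suppose that $V$ is irreducible and not a point. Some coordinate is then nonconstant on $V$. Fixing its value in $I$ gives $|I|$ slices, each of dimension at most $\delta-1$ and, by B\'ezout's theorem, of degree at most $\deg V$.
\end{proof}

\subsection{The Weil bound}
If $f\in k[X]$ is not a $\Delta$-th power, then Weil's theorem \cite[Thm.~11.23]{IK04} gives
\begin{equation}\label{Weil}
\Big|\sum_{x\in k}\chi_k(f(x))\Big|\leq(\deg f)|k|^{1/2}.
\end{equation}
We apply this along parallel lines.

\begin{lemma}\label{lemma_Weil}
Let $G\in k[X_1,\ldots,X_n]$ be nonzero, of degree $d<q$.
\begin{enumerate}
\item Suppose that some irreducible factor of $G$ over $\Fbar$ involves $X_n$ and has multiplicity not divisible by $\Delta$. Then there is a nonzero $\rho\in\Fbar[X_1,\ldots,X_{n-1}]$ of degree $O_d(1)$ such that $G(\xbf',X_n)$ is not a $\Delta$-th power whenever $\rho(\xbf')\neq0$.
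\item If $G$ is not a $\Delta$-th power, then $\E_{\mbf\in k^n}\chi_k(G(\mbf))\ll_d|k|^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $G=\phi^aG_1$, where $\phi$ is the given factor and $\phi\nmid G_1$. Since $d<q$, the derivative $\phi'=\partial\phi/\partial X_n$ is nonzero, so $\phi\nmid\phi'G_1$. Regarding these as polynomials in $X_n$, let $\rho$ be the leading coefficient of $\phi$ times the resultant of $\phi$ and $\phi'G_1$. Then $\rho\neq0$. If $\rho(\xbf')\neq0$, then $\phi(\xbf',X_n)$ has a simple root at which $G_1(\xbf',X_n)$ does not vanish. This is a root of $G(\xbf',X_n)$ of multiplicity exactly $a$.

(2) After renumbering the variables we may apply (1). By Lemma \ref{lemma_points}, $\rho$ vanishes at $O_d(|k|^{n-2})$ points of $k^{n-1}$. We estimate the sums on the corresponding lines trivially, and use (\ref{Weil}) on the others.
\end{proof}

\subsection{Perfect powers}
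The next lemma plays the role of \cite[Prop.~1.6(a)]{Xu20}. For forms it reduces to linear algebra.

\begin{lemma}\label{lemma_powers}
If $F$ is $(\Delta,q)$-admissible, then $F_{\{\xbf\}}$ is a $\Delta$-th power for $O(|k|^{nr})$ collections $\{\xbf\}\in k^{2nr}$.
\end{lemma}

\begin{proof}
Let $h$ be as in Condition \ref{cond}, and let $\phi$ run over its irreducible factors over $\Fbar$. Since $\F_q$ is perfect, each has multiplicity less than $\Delta$ in $h$, so its multiplicity in $F$ is not divisible by $\Delta$.

The coefficients of the polynomials $\ubf\cdot\nabla\phi$ are linear forms in $\ubf$, and we claim that they have no common zero $\ubf\neq\mathbf0$. Such a zero would satisfy $\ubf\cdot\nabla h=0$. This is a linear system over $\F_q$, so it would have a nonzero solution in $\F_q^n$. Taking that solution as the first row of $A\in\mathrm{GL}_n(\F_q)$, we would have $\partial h(\xbf A)/\partial x_1=0$, which contradicts admissibility because $q>D$. We may therefore choose $n$ independent forms $L_1,\ldots,L_n$ among these coefficients.

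Suppose that $F_{\{\xbf\}}$ is a $\Delta$-th power. Fix $i\leq 2r$ and $\nu\leq n$, and let $\phi$ be the factor from which $L_\nu$ came. The translate by $\xbf^{(i)}$ contributes $\phi(\Xbf+\xbf^{(i)})$ to $F_{\{\xbf\}}$ with a multiplicity not divisible by $\Delta$. So $\phi(\Xbf+\xbf^{(i)})$ must also divide $F(\Xbf+\xbf^{(j)})$ for some $j\neq i$. With $\ubf=\xbf^{(i)}-\xbf^{(j)}$, the polynomial $\phi(\Xbf+\ubf)$ then divides the form $F$, and so, like $\phi$, it is homogeneous. Its part of degree $\deg\phi-1$, which is $\ubf\cdot\nabla\phi$, therefore vanishes. Hence $L_\nu(\xbf^{(i)})=L_\nu(\xbf^{(j)})$.

Thus for each $\nu$ the indices $1,\ldots,2r$ fall into at most $r$ classes, on each of which $L_\nu(\xbf^{(i)})$ is constant. There are $O(1)$ choices for these $n$ partitions. The $L_\nu(\xbf^{(i)})$ are coordinates on $\Fbar^{2nr}$, so each choice defines a linear subspace of dimension at most $nr$. Lemma \ref{lemma_points} with $I=k$ completes the proof.
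\end{proof}

\section{The moments of complete character sums}\label{sec_moment}

\begin{prop}\label{prop_moment}
Let $n\geq2$ and let $F$ be $(\Delta,q)$-admissible. For all $r,s\geq1$ and all $k$,
\begin{equation}\label{moment}
M_k(r,s)\ll|k|^{-(r+s-1)}+|k|^{-n\min(r,s)}.
\end{equation}
In particular, $M_k(r,\Theta)\ll|k|^{-n\Theta}$ when $r\geq n$.
\end{prop}

\begin{proof}
Let $\epsilon_i=1$ for $i\leq r$ and $\epsilon_i=-1$ for $i>r$, and define $\eta_j$ in the same way with $s$ in place of $r$. Expanding the moment, with $\chi_k^{-1}=\overline{\chi}_k$, we have
\[
M_k(r,s)=\E_{\{\xbf\}\in k^{2nr}}\ \E_{\{\mbf\}\in k^{2ns}}\ \prod_{i=1}^{2r}\prod_{j=1}^{2s}\chi_k^{\epsilon_i\eta_j}\big(F(\xbf^{(i)}+\mbf^{(j)})\big).
\]
Consequently
\begin{equation}\label{symmetry}
M_k(r,s)=M_k(s,r).
\end{equation}
By Lemmas \ref{lemma_Weil} and \ref{lemma_powers}, we have $|T_r|^{2s}\ll|k|^{-1}|T_r|^{2s-2}$ outside a set of density $O(|k|^{-nr})$. On that set $|T_r|\leq1$. Hence, with $M_k(r,0)=1$,
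\begin{equation}\label{recursion}
M_k(r,s)\ll|k|^{-1}M_k(r,s-1)+|k|^{-nr}.
\end{equation}

We now prove (\ref{moment}) by induction on $r+s$. The case $r=s=1$ follows from (\ref{recursion}). Otherwise, by (\ref{symmetry}), we may suppose that $s\geq r$ and $s\geq2$. The inductive hypothesis gives
\[
M_k(r,s-1)\ll|k|^{-(r+s-2)}+|k|^{-n\min(r,s-1)}.
\]
If $s>r$, the second term is $|k|^{-nr}$. If $s=r$, it is at most the first term, because $n\geq2$. In both cases (\ref{recursion}) yields (\ref{moment}). The last assertion follows since $1\leq\Theta\leq r$ and $r+\Theta-1\geq n\Theta$.
\end{proof}

\section{From complete moments to a small cube}\label{sec_transfer}

The next proposition holds for an arbitrary polynomial family of character sums.

\begin{prop}\label{prop_transfer}
Let $G(\mbf,\xbf)$ be a polynomial over $\F_q$ in $n+R$ variables, of degree at most $d$, and put $T(\xbf;k)=\E_{\mbf\in k^n}\chi_k(G(\mbf,\xbf))$. Suppose that for some integer $s\geq1$,
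\[
\E_{\xbf\in k^R}|T(\xbf;k)|^{2s}=O(|k|^{-ns})
\]
as $k$ runs over the finite extensions of $\F_q$. Then for every $I\subset\F_q$ with $|I|\geq\frac12q^{1/(2s)}$,
\[
\E_{\xbf\in I^R}|T(\xbf;\F_q)|\ll_{n,R,d,\Delta}q^{-n/2}.
\]
\end{prop}

\subsection{The results we quote}
Fix a prime $\ell\mid\Delta$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Note that $\ell\neq q$, since $\Delta\mid q-1$. By a sheaf we mean a constructible $\overline{\mathbb Q}_\ell$-sheaf, and $t_\Fcal(y;k)$ denotes the trace of geometric Frobenius on $\Fcal$ at a $k$-point $y$. If $\Fcal$ is pure of weight $w$, the eigenvalues at each such point have modulus $|k|^{w/2}$. We use three standard facts.

\begin{itemize}
\item[(A)] \emph{Finiteness, base change and the trace formula} \cite{SGA}. Let $\pi:U\to X$ be a separated morphism of schemes of finite type over $\Z[1/\ell]$, with fibres of dimension at most $n$, and let $\Lcal$ be a sheaf on $U$. The $R^i\pi_!\Lcal$ are constructible, vanish for $i>2n$, and commute with base change. For $x\in X(k)$, the sum of $t_\Lcal$ over the $k$-points of $\pi^{-1}(x)$ is $\sum_i(-1)^it_{R^i\pi_!\Lcal}(x;k)$.
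\item[(B)] \emph{Weights} \cite[Thms.~3.3.1 and 3.4.1(ii)]{Del80}. Over $\F_q$, if $\Lcal$ is pure of weight $0$, then $R^i\pi_!\Lcal$ is mixed with integer weights at most $i$. A lisse mixed sheaf has a finite filtration by lisse subsheaves with pure quotients.
\item[(C)] \emph{Poincar\'e duality} \cite{SGA}. If $Y/\F_q$ is smooth of pure dimension $\delta$ and $\Fcal$ is lisse, then $H_c^{2\delta}(Y_{\Fbar},\Fcal)(\delta)$ is dual to $H^0(Y_{\Fbar},\Fcal^\vee)$.
\end{itemize}

\subsection{Two lemmas on strata}

\begin{lemma}\label{lemma_strata}
There is a constant $C=C(n,R,d,\Delta)$ such that for $q>C$, the space $\Abb^R_{\F_q}$ is a disjoint union of at most $C$ smooth irreducible locally closed subvarieties $Y$, with closures of degree at most $C$, on each of which $|k|^nT(\xbf;k)$ is a signed sum of trace functions of lisse mixed sheaves of total rank at most $C$.
\end{lemma}

\begin{proof}
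We treat all $q$, $\chi$ and $G$ at once. Let $\zeta$ be a primitive $\Delta$-th root of unity, and let $V$ be the affine space over $\Z[\zeta,1/\Delta]$ whose coordinates are the coefficients of $G$. Put $X=\Abb_V^R$, let $U\subset\Abb_X^n$ be the open set $G\neq0$, and let $\pi:U\to X$ be the projection. The covering $z^\Delta=G$ and a faithful character of its group define a Kummer sheaf $\Lcal$ on $U$, which is pure of weight $0$. As the image of $\zeta$ in $\F_q$ varies, the associated power residue symbol runs through all characters of order $\Delta$. So our pair $(\chi,G)$ defines a point $v\in V(\F_q)$ above which $t_\Lcal=\chi_k(G)$. By (A) and (B), $|k|^nT$ is the alternating sum of the trace functions of the sheaves $\Fcal_i=R^i\pi_!\Lcal$ on the fibre $X_v$, and these are mixed there.

After inverting a suitable positive integer, we can partition $X$ into finitely many locally closed subschemes $W$, each smooth over a closed subscheme of $V$, on which every $\Fcal_i$ is lisse. This follows by Noetherian induction. Given a nonempty reduced closed subscheme $Z\subset X$, choose an irreducible open $W\subset Z$ on which the $\Fcal_i$ are lisse. If the function field of $W$ has characteristic $p>0$, then $W$ disappears when we invert $p$. If it has characteristic zero, then by generic smoothness we can shrink $W$ until it is smooth over the reduced closure of its image in $V$. In either case we continue with $Z\setminus W$.

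This partition depends only on $n,R,d,\Delta$, and so do the ranks of the $\Fcal_i$ on it. For large $q$, we take the $Y$ to be the connected components of the smooth fibres $W_v$. Each $W$ is open in the zero set of a fixed finite list of polynomials. Hence the closure of each $Y$ is an irreducible component of the zero set of one of these lists, specialized at $v$. B\'ezout's theorem bounds the number and degrees of such components.
\end{proof}

On each stratum, the maximum of the sum is governed by its mean square.

\begin{lemma}\label{lemma_size}
Let $Y/\F_q$ be a smooth irreducible variety of dimension $\delta$. Let $t$ be a signed sum of trace functions of lisse mixed sheaves on $Y$, of total rank at most $C$. Unless $t$ vanishes identically, there is an integer $w$ such that
\begin{enumerate}
\item $|t(y;k)|\leq C|k|^{w/2}$ for all $k$ and all $y\in Y(k)$;
\item $\sum_{y\in Y(k)}|t(y;k)|^2\geq\frac12|k|^{\delta+w}$ for infinitely many $k$.
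\end{enumerate}
\end{lemma}

\begin{proof}
Pass to irreducible constituents and collect terms. This gives $t=\sum_ac_at_{\Gcal_a}$, with nonzero integers $c_a$ and pairwise non-isomorphic irreducible lisse sheaves $\Gcal_a$. By (B) each $\Gcal_a$ is pure. Let $w$ be the largest weight that occurs. Then (1) holds.

In proving (2) we let implied constants depend on everything but $k$. If $\Gcal_b$ has weight $w$, then $\overline{t_{\Gcal_b}}=|k|^wt_{\Gcal_b^\vee}$. Hence, with $a,b$ restricted to the constituents of weight $w$ and $\nu=[k:\F_q]$,
\begin{align*}
|k|^{-\delta-w}\sum_{y\in Y(k)}|t(y;k)|^2
&=\sum_{a,b}c_ac_b\,|k|^{-\delta}\sum_{y\in Y(k)}t_{\Gcal_a\otimes\Gcal_b^\vee}(y;k)+O(|k|^{-1/2})\\
&=\sum_{a,b}c_ac_b\sum_{\lambda\in\Lambda_{a,b}}\lambda^\nu+O(|k|^{-1/2}).
\end{align*}
Here we have applied (A) and (B) to the sheaves $\Gcal_a\otimes\Gcal_b^\vee$, which have weight $0$. The multiset $\Lambda_{a,b}$ consists of the Frobenius eigenvalues on $H_c^{2\delta}(Y_{\Fbar},\Gcal_a\otimes\Gcal_b^\vee)(\delta)$, and these satisfy $|\lambda|\leq1$.

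By (C), $1\in\Lambda_{a,b}$ if and only if there is a nonzero Frobenius-invariant homomorphism $\Gcal_a\to\Gcal_b$ over $Y_{\Fbar}$, that is, a nonzero homomorphism over $Y$. This happens exactly when $a=b$. For $\lambda\neq1$, the mean of $\lambda^\nu$ over $1\leq\nu\leq\nu_0$ tends to $0$ as $\nu_0\to\infty$. The mean of the left-hand side therefore tends to a limit which is at least $\sum_ac_a^2\geq1$, and (2) follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop_transfer}}
We may assume that $q>C$. Let $Y$ be a stratum from Lemma \ref{lemma_strata} on which $T$ is not identically zero, and let $c=R-\dim Y$. Apply Lemma \ref{lemma_size} to $t=|k|^nT$, and put $\gamma=2n-w$. Since $|Y(k)|\leq C|k|^{\dim Y}$ by Lemma \ref{lemma_points}, part (2) and H\"older's inequality give
\[
\E_{\xbf\in k^R}|T(\xbf;k)|^{2s}\geq|k|^{-R}\,|Y(k)|^{1-s}\Big(\sum_{\xbf\in Y(k)}|T(\xbf;k)|^2\Big)^s\gg|k|^{-c-s\gamma}
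\]
for infinitely many $k$. The hypothesis forces $c+s\gamma\geq ns$. By part (1) and Lemma \ref{lemma_points}, the contribution of $Y$ to the average over $I^R$ is at most
\[
C|I|^{-c}\cdot Cq^{-\gamma/2}\leq2^RC^2q^{-(c+s\gamma)/(2s)}\leq2^RC^2q^{-n/2}.
\]
There are at most $C$ strata, so the proposition follows. \qed

\subsection{The bound in our setting}
From now on $r\geq n$, and we set
\[
K=\lfloor q^{1/(2\Theta)}\rfloor,\qquad Q=\{1,\ldots,K\}^n.
\]
For $\mbf\in\F_q^n$ let
\[
S^*(\mbf)=\max_J\Big|\sum_{\ybf\in J}\chi(F(\mbf+\ybf))\Big|,
\]
where $J$ runs over the products of intervals contained in $Q$.

\begin{cor}\label{cor_max}
If $F$ is $(\Delta,q)$-admissible, then
\[
\Big(\sum_{\mbf\in\F_q^n}S^*(\mbf)^{2r}\Big)^{1/(2r)}\ll K^nq^{n/(4r)}(\log q)^n.
\]
\end{cor}

\begin{proof}
For $\hbf\in\Z^n\cap(-K/2,K/2]^n$ put $S_\hbf(\mbf)=\sum_{\ybf\in Q}e(\hbf\cdot\ybf/K)\chi(F(\mbf+\ybf))$. By Proposition \ref{prop_moment}, we may apply Proposition \ref{prop_transfer} to $G=F_{\{\xbf\}}(\mbf)$, with $R=2nr$, $s=\Theta$ and $I=\{1,\ldots,K\}$. Expanding the $2r$-th power, we obtain
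\[
\sum_{\mbf\in\F_q^n}|S_\hbf(\mbf)|^{2r}\leq q^n\sum_{\{\xbf\}\in Q^{2r}}|T_r(\{\xbf\};\F_q)|\ll K^{2nr}q^{n/2}.
\]
The Fourier coefficients modulo $K$ of the indicator function of any $J$ are products of geometric sums, and have modulus at most $\omega(\hbf)=\prod_i(1+|h_i|)^{-1}$. Thus $S^*\leq\sum_\hbf\omega(\hbf)|S_\hbf|$. Since $\sum_\hbf\omega(\hbf)\ll(\log q)^n$, Minkowski's inequality gives the result.
\end{proof}

\section{Initiation of the Burgess argument}\label{sec_start}

Assume that $H_{\min}\geq q^{1/(2\Theta)}$, and set $P=\lfloor H_{\min}q^{-1/(2\Theta)}\rfloor\geq1$. By the definition of $K$ and the hypothesis on $\Hbf$,
\begin{equation}\label{P_range}
PK\leq H_{\min},\qquad PH_{\max}<q.
\end{equation}
Let $B$ and $B^*$ be the sets of integer points in $\prod_i(N_i,N_i+H_i]$ and $\prod_i(N_i-H_i,N_i+H_i]$, respectively. For each integer $1\leq a\leq P$ and each $\ybf\in Q$, we have $B-a\ybf\subset B^*$ by (\ref{P_range}). Summing over these shifts gives the identity
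\[
PK^n\,S(F;\Nbf,\Hbf)=\sum_{a=1}^P\ \sum_{\xbf\in B^*}\ \sum_{\substack{\ybf\in Q\\ \xbf+a\ybf\in B}}\chi(F(\xbf+a\ybf)).
\]
The innermost sum runs over a product of intervals. Also $\chi(F(\xbf+a\ybf))=\chi(a)^D\chi(F(\bar a\xbf+\ybf))$ by homogeneity, where $a\bar a\equiv1\pmod q$. Therefore
\begin{equation}\label{amplified}
PK^n\,|S(F;\Nbf,\Hbf)|\leq\sum_{\mbf\in\F_q^n}\Acal(\mbf)S^*(\mbf),
\end{equation}
in which $\Acal(\mbf)$ counts the pairs $(a,\xbf)$ with $1\leq a\leq P$, $\xbf\in B^*$ and $\xbf\equiv a\mbf\pmod q$. We prove the following estimate in \S\ref{sec_count}.

\begin{lemma}\label{lemma_A}
We have $\sum_\mbf\Acal(\mbf)^2\ll P\|\Hbf\|$.
\end{lemma}

\section{Conclusion of the Burgess argument}\label{sec_end}

Since $\Acal(\mbf)$ is a non-negative integer, $\Acal(\mbf)^{2r/(2r-1)}\leq\Acal(\mbf)^2$. We apply H\"older's inequality to (\ref{amplified}), followed by Lemma \ref{lemma_A} and Corollary \ref{cor_max}, and find that
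\[
|S(F;\Nbf,\Hbf)|\ll P^{-1}(P\|\Hbf\|)^{1-\frac1{2r}}q^{\frac n{4r}}(\log q)^n
=\|\Hbf\|^{1-\frac1{2r}}P^{-\frac1{2r}}q^{\frac n{4r}}(\log q)^n.
\]
As $P\geq\frac12H_{\min}q^{-1/(2\Theta)}$, this is (\ref{main_bound}) with $\mathcal E=0$. It proves Theorem \ref{thm_main} whenever $H_{\min}\geq q^{1/(2\Theta)}$.

\subsection{Proof of Lemma \ref{lemma_A}}\label{sec_count}
The sum counts the solutions of $a'\xbf\equiv a\xbf'\pmod q$ with $1\leq a,a'\leq P$ and $\xbf,\xbf'\in B^*$. Fix $a,a'$, and put $g=\gcd(a,a')$ and $b=\max(a,a')/g$.

For each $i$, the integer $a'x_i-ax_i'$ lies in a fixed interval of length at most $4PH_i<4q$. Being a multiple of $q$, it has $O(1)$ possible values. Two pairs $(x_i,x_i')$ giving the same value differ by a multiple of $(a/g,a'/g)$. So each value arises from at most $1+2H_i/b\leq3H_i/b$ pairs, where we have used $b\leq P\leq H_i$. Hence $a,a'$ contribute $O(\|\Hbf\|b^{-n})$ solutions.

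Given $b$, there are at most $P/b$ choices for $g$ and at most $2b$ choices for $(a/g,a'/g)$. The total is therefore $\ll P\|\Hbf\|\sum_{b\geq1}b^{-n}$, and the series converges because $n\geq2$. \qed

\section{Appendix: thin boxes}

It remains to prove Theorem \ref{thm_main} when $H_{\min}<q^{1/(2\Theta)}$. Write the first term of (\ref{main_bound}) as $\sigma\|\Hbf\|(\log q)^n$, so that
\[
\sigma^{2r}=\frac{q^{n/2+1/(2\Theta)}}{\|\Hbf\|H_{\min}}>\frac{q^{n/2}}{\|\Hbf\|}.
\]
If $\|\Hbf\|\leq q^{n/2}$, then $\sigma>1$ and the trivial bound suffices.

Suppose then that $\|\Hbf\|>q^{n/2}$. Renumber the variables so that $H_n=H_{\max}$, and write $H_n=\xi q^{1/2}$. Since $H_{\min}<q^{1/2}$, we have $\|\Hbf\|\leq q^{n/2}\xi^{n-1}$, and by hypothesis $H_n<q^{3/2}$. Thus
\[
1<\xi<q,\qquad \sigma>\xi^{-(n-1)/(2r)}\geq\xi^{-1/2}.
\]

By admissibility $h$ involves $x_n$, so Lemma \ref{lemma_Weil}(1) applies to $F$ and provides a polynomial $\rho$. Cover the range of $\xbf'=(x_1,\ldots,x_{n-1})$ by cubes of side $\lceil H_{\min}\rceil\leq q$, and apply Lemma \ref{lemma_points} to each after a translation. This shows that $\rho(\xbf')=0$ for $O(H_1\cdots H_{n-1}/H_{\min})$ values of $\xbf'$. These contribute $O(\|\Hbf\|/H_{\min})$ to the sum.

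For every other $\xbf'$, the polynomial $F(\xbf',X_n)$ is not a $\Delta$-th power. Weil's bound $O(q^{1/2})$ then holds for the complete sum of $\chi(F(\xbf',x_n))$ twisted by any additive character \cite[Ch.~II, \S2]{Sch76}. By completion \cite[\S12.2]{IK04}, the sum over $N_n<x_n\leq N_n+H_n$ is
\[
\ll(1+H_n/q)\,q^{1/2}\log q=H_n(\xi^{-1}+q^{-1/2})\log q\ll\sigma H_n\log q.
\]
Altogether,
\[
|S(F;\Nbf,\Hbf)|\ll\sigma\|\Hbf\|\log q+\|\Hbf\|/H_{\min}.
\]
This gives (\ref{main_bound}) for $n\geq3$. For $n=2$, the hypothesis on $H_{\max}H_{\min}$ gives $\sigma^{2r}>1/H_{\min}$, so the first term absorbs the second. The proof of Theorem \ref{thm_main} is complete.

\end{document}
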